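\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cU{{\mathcal U}}
\def\TT{{\mathbb T}}
\def\RR{{\mathbb R}}
\def\vep{\varepsilon}
\def\area{\operatorname{area}}

\title[Area, perimeter and robust minimality]{Robust minimality of the strong stable foliation for DA diffeomorphisms: area versus perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a $C^2$ partially hyperbolic diffeomorphism of $\TT^3$ in the isotopy class of an automorphism with eigenvalues $0<\lambda_s<1<\lambda_c<\lambda_u$. Rodriguez Hertz, Ures and Yang proved that its strong stable foliation is $C^1$ robustly minimal if its center-unstable Jacobian exceeds $\lambda_u$ at almost every point of each strong unstable leaf.

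We give a short proof, which compares the area of an iterated center-unstable disk with its perimeter and uses no ergodic theory. The proof only needs the Jacobian to be at least $\lambda_u$ everywhere, and larger than $\lambda_u$ at one point of each strong unstable leaf.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns a mechanism that makes transitivity, the existence of a dense orbit, persist under perturbation. Among the earliest nonhyperbolic diffeomorphisms known to be robustly transitive are those that Ma\~n\'e \cite{M} obtained by deforming an Anosov automorphism of $\TT^3$. They belong to the following class. A diffeomorphism $f$ of $\TT^3$ is \emph{partially hyperbolic} if there are a continuous $Tf$-invariant splitting $T\TT^3=E^s\oplus E^c\oplus E^u$ into line bundles and a Riemannian norm $|\cdot|_*$ such that
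\begin{equation}\label{eq.ph}
|Tfv^s|_*<|Tfv^c|_*<|Tfv^u|_*\qquad\text{and}\qquad |Tfv^s|_*<1<|Tfv^u|_*
\end{equation}
whenever $v^s,v^c,v^u$ are $|\cdot|_*$-unit vectors of the respective bundles at the same point. We put $E^{cu}=E^c\oplus E^u$.

The bundles $E^s$ and $E^u$ are tangent to invariant foliations $\cF^s$ and $\cF^u$, the \emph{strong stable} and \emph{strong unstable} foliations. We usually drop the word ``strong''. A foliation is \emph{minimal} when all its leaves are dense, and minimality of $\cF^s$ forces $f$ to be transitive. We call $\cF^s$ \emph{robustly minimal} if the stable foliation of every $C^1$ diffeomorphism in some $C^1$ neighborhood of $f$ is minimal.

Criteria for robust minimality were found by Bonatti, D\'iaz and Ures \cite{BDU}, by Pujals and Sambarino \cite{PS}, and by Avila, Crovisier and Wilkinson \cite{ACW}. Our setting is that of \emph{DA diffeomorphisms}. Throughout the paper, $A$ is a linear Anosov automorphism of $\TT^3$ with eigenvalues
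$$0<\lambda_s<1<\lambda_c<\lambda_u,$$
and $\cD^r(A)$ is the set of $C^r$ partially hyperbolic diffeomorphisms isotopic to $A$. Crovisier and Potrie \cite[Corollary D]{CP26} recently showed that both strong foliations are minimal on an open and dense subset of $\cD^1(A)$. That result does not decide the question for a given diffeomorphism. The theorem of Rodriguez Hertz, Ures and Yang \cite{RHUY} does so for the stable foliation, under an explicit condition on the derivative.

\subsection{Statement of the main result}
Fix any smooth Riemannian metric on $\TT^3$, not necessarily the one in \eqref{eq.ph}. Norms, lengths, areas and determinants refer to this metric. For $g\in\cD^1(A)$ write
$$J_g(x)=\bigl|\det\bigl(Tg|_{E^{cu}_g(x)}\bigr)\bigr|.$$

\begin{main}[{\cite[Theorem A]{RHUY}}]\label{m.RHUY}
If $f\in\cD^2(A)$ and the set $\cB(f)=\{x: J_f(x)\le\lambda_u\}$ meets every unstable leaf in a set of zero length, then the stable foliation of $f$ is robustly minimal.
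\end{main}

Our purpose is to give a simple proof of this theorem. The argument works under a weaker hypothesis, which does not require $\cB(f)$ to be small in measure.

\begin{main}\label{m.general}
Let $f\in\cD^2(A)$ satisfy
\begin{itemize}
\item[(H1)] $J_f\ge\lambda_u$ on $\TT^3$;
\item[(H2)] every unstable leaf of $f$ contains a point where $J_f>\lambda_u$.
\end{itemize}
Then the stable foliation of $f$ is robustly minimal.
\end{main}

Theorem \ref{m.general} implies Theorem \ref{m.RHUY}. Indeed, under the hypothesis of Theorem \ref{m.RHUY}, condition (H2) is clear. The open set $\{J_f<\lambda_u\}$ lies in $\cB(f)$, so it contains no unstable arc and must be empty. This is (H1).

\subsection{Structure of the proof of Theorem \ref{m.general}}
Let $g$ be $C^1$ close to $f$. Inside a given open set we take a small parallelogram $D$ in a center-unstable leaf of $g$, with all four sides almost parallel to $E^u$. For a suitable $\kappa>\lambda_u$ we prove:
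\begin{enumerate}
\item[(a)] the perimeter of $g^n(D)$ is $O(\kappa^n)$;
\item[(b)] the area of $g^n(D)$, divided by $\kappa^n$, tends to infinity;
\item[(c)] if $D$ misses some stable leaf, then the area of $g^n(D)$ is at most a constant times one plus its perimeter.
\end{enumerate}
Hence $D$ meets every stable leaf.

Only (b) uses (H1) and (H2). It needs an argument because $J_g$ may be smaller than $\lambda_u$ on an open set, and because a $C^1$ map $g$ need not have bounded distortion. We replace the center derivative of $g$ by that of $f$, which is H\"older, and evaluate it along the orbits of $g$. This produces densities whose distortion is bounded independently of $g$, and their mass grows by a definite factor larger than $\lambda_u$ at each step. The error made in the replacement is an arbitrarily small factor per step.

The proof in \cite{RHUY} goes through Gibbs $u$-states, the theory of $C^1$ perturbations of maps with mostly expanding center, the description of measures of large entropy in \cite{VY}, $C^1$ Pesin theory and hyperbolic times. We use none of these, nor the semiconjugacy with $A$. Apart from standard facts about invariant bundles, our only input is Theorem \ref{t.structure}, due to Potrie, which holds for every DA diffeomorphism. The proof in \cite{RHUY} also rests on Potrie's work, and the first paragraph of the proof of our Lemma \ref{l.isoperimetric} is a uniform version of the argument for \cite[Lemma 2.6]{RHUY}.

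The work closest in method is that of Andersson and Ranter \cite{AR}. They consider partially hyperbolic endomorphisms of $\TT^2$ whose linear part is expanding with integer eigenvalues, and prove transitivity when the Jacobian is everywhere strictly larger than the spectral radius of the linear part. They compare the area of an iterated open set with its diameter, by means of Blichfeldt's theorem. Comparisons between length and volume in partially hyperbolic dynamics go back to Brin, Burago and Ivanov; see \cite{BBI}. Pushing forward densities of bounded distortion along unstable curves is a classical technique \cite{PeSi,D}.

\subsection{Structure of the paper}
Section \ref{s.prelim} states the quoted results and sets up the curves we work with. Step (a) is carried out in Section \ref{s.length}, and the estimate behind step (b) in Section \ref{s.area}. Section \ref{s.minimal} contains step (c) and the proof of Theorem \ref{m.general}.

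\section{Preliminaries}\label{s.prelim}

We use the following standard facts \cite{BP,HPS,CP15}. The set $\cD^1(A)$ is $C^1$ open, and the invariant bundles depend continuously on the point and on the diffeomorphism. Unstable leaves are complete, injectively immersed lines, and a $C^1$ curve tangent to $E^u$ lies in one of them. The invariant bundles of a $C^2$ partially hyperbolic diffeomorphism are H\"older continuous.

\subsection{Dynamical coherence}
Foliations are continuous, with $C^1$ leaves tangent to a continuous distribution. We write $\cF_r(x)$ for the open ball of radius $r$ around $x$ in the intrinsic metric of the leaf $\cF(x)$. A tilde denotes a lift to $\RR^3$. Since $A$ is diagonalizable, we can fix a norm $\|\cdot\|$ on $\RR^3$ for which $A$ has operator norm $\lambda_u$.

\begin{theorem}[Potrie \cite{Pot}; see {\cite[Theorem 3.5]{HP}}]\label{t.structure}
For every $g\in\cD^1(A)$:
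\begin{enumerate}
\item[(i)] there is a $g$-invariant foliation $\cF^{cu}_g$ tangent to $E^{cu}_g$;
\item[(ii)] every leaf of $\tilde\cF^{cu}_g$ meets every leaf of $\tilde\cF^s_g$;
\item[(iii)] there is $Q>0$ such that any arc of a leaf of $\tilde\cF^u_g$, with endpoints $x$ and $y$, has length at most $Q\|x-y\|+Q$.
\end{enumerate}
\end{theorem}

Item (iii) is the statement of \cite{HP} applied to $g$, and items (i) and (ii) are that statement applied to $g^{-1}$. It assumes that no periodic torus is tangent to $E^s\oplus E^c$. This is automatic when the linear part is hyperbolic \cite[Proposition A.1]{Pot}.

\subsection{Curves close to the unstable direction}
From now on $f$ is as in Theorem \ref{m.general}. For $0<\vep\le1$, use the splitting of $f$ to define the cone field
$$\cC_\vep=\{v^s+v^c+v^u:\ |v^s|_*+|v^c|_*\le\vep|v^u|_*\}.$$
By \eqref{eq.ph} and compactness, there are $\eta<1<\mu$ such that $Tf(\cC_\vep)\subset\cC_{\eta\vep}$ and $|Tfv^u|_*\ge\mu^2|v^u|_*$. Call a pair $(g,\vep)$ \emph{admissible} if $g\in\cD^1(A)$, the nonzero vectors of $E^u_g$ are interior to $\cC_\vep$, and
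$$Tg(\cC_\vep)\subset\cC_\vep,\qquad |(Tg\,v)^u|_*\ge\mu|v^u|_*\quad\text{for }v\in\cC_\vep.$$
For each fixed $\vep$, the pair $(g,\vep)$ is admissible for all $g$ in a $C^1$ neighborhood of $f$. We say that $(g,\vep)$ is \emph{close to $(f,0)$} when $g$ is $C^1$ close to $f$ and $\vep$ is small.

An \emph{$\vep$-curve} is a nondegenerate compact embedded $C^1$ arc $\gamma$ tangent to $\cC_\vep$. Its length is denoted by $|\gamma|$, and integrals over $\gamma$ are taken with respect to arc length. The quantities $|v|$ and $|v^u|_*$ are comparable on $\cC_1$. So there is $c>0$, depending only on $f$, such that for every admissible pair and every $\vep$-curve $\gamma$,
\begin{equation}\label{eq.expansion}
g^n\gamma\ \text{ is an $\vep$-curve and }\ |g^n\gamma|\ge c\mu^n|\gamma|\qquad(n\ge0).
\end{equation}

The sets $\{x:\cF^u_{f,r}(x)\text{ meets }\{J_f>\lambda_u\}\}$ are open and increase with $r$. By (H2) they cover $\TT^3$, so one of them equals $\TT^3$. We can therefore fix $L>0$ such that
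\begin{equation}\label{eq.L}
\text{every unstable arc of $f$ of length at least $L$ meets }\{J_f>\lambda_u\}.
\end{equation}
An \emph{$\vep$-piece} is an $\vep$-curve whose length lies in $[L,2L]$. Any $\vep$-curve of length at least $L$ can be cut into $\vep$-pieces. By \eqref{eq.expansion}, this applies to $g^n\gamma$ for all large $n$.

\begin{lemma}\label{l.limit}
Let $\sigma_k$ be an $\vep_k$-piece, parametrized by $[0,1]$ with constant speed, where $\vep_k\to0$. Then a subsequence of $(\sigma_k)$ converges in the $C^1$ topology to an unstable arc of $f$ whose length lies in $[L,2L]$.
\end{lemma}

\begin{proof}
Lift the curves to $\RR^3$ so that they start in a fixed bounded set. On $\RR^3$ the bundle $E^u_f$ is spanned by a continuous unit vector field $X$. By the Arzel\`a--Ascoli theorem we may assume that $\sigma_k\to\sigma$ uniformly and that $|\sigma_k|\to\ell\in[L,2L]$. Passing to a further subsequence and changing the sign of $X$ if needed, we have $\sigma_k'-|\sigma_k|\,X(\sigma_k)\to0$ uniformly, because $\vep_k\to0$. So the derivatives also converge uniformly, and $\sigma'=\ell X(\sigma)$.
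\end{proof}

\section{Growth of length}\label{s.length}

\begin{proposition}\label{p.length}
Let $\kappa>\lambda_u$. If $(g,\vep)$ is admissible and close enough to $(f,0)$, then every $\vep$-curve $\gamma$ satisfies $|g^n\gamma|=O(\kappa^n)$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Since $f$ is isotopic to $A$, the number $b=\sup_x\|\tilde f(x)-Ax\|$ is finite. Let $\sigma$ be an unstable arc of $f$ with $|\sigma|\le2L$, and let $x,y$ be the endpoints of a lift of $\sigma$. The numbers $d_n=\|\tilde f^n(x)-\tilde f^n(y)\|$ satisfy $d_{n+1}\le\lambda_ud_n+2b$, so
$$d_n\le\lambda_u^n\Bigl(d_0+\frac{2b}{\lambda_u-1}\Bigr).$$
Theorem \ref{t.structure}(iii) then gives $|f^n\sigma|\le C\lambda_u^n$, with $C$ independent of $\sigma$ and $n$. Fix $N\ge1$ with $C\lambda_u^N<L\kappa^N$.

If $(g,\vep)$ is close enough to $(f,0)$, then every $\vep$-piece $\sigma$ satisfies
$$|g^N\sigma|\le\kappa^N|\sigma|.$$
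Otherwise Lemma \ref{l.limit} would give, in the limit, an unstable arc $\sigma$ of $f$ with $|\sigma|\in[L,2L]$ and $|f^N\sigma|\ge L\kappa^N$, contrary to the choice of $N$. Cutting $g^n\gamma$ into $\vep$-pieces and summing, we get $|g^{n+N}\gamma|\le\kappa^N|g^n\gamma|$ for all large $n$. The proposition follows.
\end{proof}

\section{Growth of the center-unstable Jacobian}\label{s.area}

Write $J_{g^n}=\prod_{i=0}^{n-1}J_g\circ g^i$ for the center-unstable Jacobian of $g^n$. The aim of this section is the following estimate.

\begin{proposition}\label{p.area}
There is $\kappa>\lambda_u$ such that, if $(g,\vep)$ is admissible and close enough to $(f,0)$, then every $\vep$-curve $\gamma$ satisfies
$$\lim_{n\to\infty}\kappa^{-n}\int_\gamma J_{g^n}=\infty.$$
\end{proposition}

Define
$$w(x)=\frac{J_f(x)}{\|Tf|_{E^u_f(x)}\|},\qquad \rho_n(y)=\prod_{i=1}^{n}w(g^{-i}y).$$
Note that $w$ is built from $f$, while the orbit in $\rho_n$ is that of $g$. Since $f$ is $C^2$, there are $H,\alpha>0$ with $|\log w(y)-\log w(z)|\le H\,d(y,z)^\alpha$ for all $y,z\in\TT^3$.

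\begin{lemma}\label{l.gain}
There is $a>0$ with the following property. If $(g,\vep)$ is admissible and $\vep$ is small enough, $\gamma$ is an $\vep$-curve and $|g^n\gamma|\ge L$, then
$$\int_{g^n\gamma}\rho_nJ_f\ \ge\ (\lambda_u+a)\int_{g^n\gamma}\rho_n.$$
\end{lemma}

\begin{proof}
There is $\delta>0$ such that, for all small $\vep$, every $\vep$-piece $\sigma$ satisfies
$$\int_\sigma(J_f-\lambda_u)\ge\delta.$$
If not, Lemma \ref{l.limit} and (H1) would give an unstable arc of length at least $L$ on which $J_f=\lambda_u$. This contradicts \eqref{eq.L}.

Now let $\sigma\subset g^n\gamma$ be an $\vep$-piece. For $1\le i\le n$, the arc $g^{-i}\sigma\subset g^{n-i}\gamma$ is an $\vep$-curve, so \eqref{eq.expansion} gives $|g^{-i}\sigma|\le2Lc^{-1}\mu^{-i}$. Therefore
$$\frac{\max_\sigma\rho_n}{\min_\sigma\rho_n}\le K:=\exp\Bigl(H\sum_{i=1}^\infty\bigl(2Lc^{-1}\mu^{-i}\bigr)^\alpha\Bigr),$$
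and $K$ does not depend on $g$, $\vep$, $\gamma$ or $n$. Since $J_f-\lambda_u\ge0$,
$$\int_\sigma\rho_n\,(J_f-\lambda_u)\ \ge\ \delta\min_\sigma\rho_n\ \ge\ \frac{\delta}{2LK}\int_\sigma\rho_n.$$
Set $a=\delta/(2LK)$, cut $g^n\gamma$ into $\vep$-pieces, and sum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.area}]
Choose $\kappa>\lambda_u$ and $\theta\in(0,1)$ with $\theta^2(\lambda_u+a)>\kappa$. As $(g,\vep)$ tends to $(f,0)$, both $J_g(x)$ and $w(x)|Tg\,v|$ tend to $J_f(x)$, uniformly in $x$ and in the unit vector $v\in\cC_\vep(x)$. So for $(g,\vep)$ close enough to $(f,0)$, and all such $x$ and $v$,
\begin{equation}\label{eq.compare}
\theta J_f(x)\ \le\ w(x)\,|Tg\,v|\ \le\ \theta^{-1}J_g(x).
\end{equation}

Let $\tau_n$ be a unit tangent field of $g^n\gamma$, and put
$$M_n=\int_{g^n\gamma}\rho_n>0.$$
We have $\rho_{n+1}\circ g=\rho_n\,w$. A change of variables, the first inequality in \eqref{eq.compare} and Lemma \ref{l.gain} give, for all large $n$,
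$$M_{n+1}=\int_{g^n\gamma}\rho_n\,w\,|Tg\,\tau_n|\ \ge\ \theta\int_{g^n\gamma}\rho_nJ_f\ \ge\ \theta(\lambda_u+a)M_n.$$
Thus $M_n\ge m\,\theta^n(\lambda_u+a)^n$ for some $m>0$ and all $n$. On the other hand, the chain rule and the second inequality in \eqref{eq.compare} give
$$M_n=\int_\gamma\ \prod_{i=0}^{n-1}\bigl(w\,|Tg\,\tau_i|\bigr)\circ g^i\ \le\ \theta^{-n}\int_\gamma J_{g^n}.$$
Hence $\int_\gamma J_{g^n}\ge m\bigl(\theta^2(\lambda_u+a)\bigr)^n$, and the proposition follows from the choice of $\theta$.
\end{proof}

\section{Robustly minimal stable foliation}\label{s.minimal}

By a \emph{$cu$-square} of $g$ we mean the image $D$ of a $C^1$ embedding of $[0,1]^2$ into a leaf of $\cF^{cu}_g$. Its perimeter is denoted by $|\partial D|$.

\begin{lemma}\label{l.isoperimetric}
For each $g\in\cD^1(A)$ there is $V>0$ such that every $cu$-square $D$ disjoint from some stable leaf of $g$ satisfies
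$$\area(D)\le V\,(1+|\partial D|).$$
\end{lemma}

\begin{proof}
By Theorem \ref{t.structure}(ii), for each pair $(x,y)\in\TT^3\times\TT^3$ there is $r$ such that $\cF^{cu}_{g,r}(x)$ meets $\cF^s_g(y)$. The intersection is transverse and the foliations are continuous, so the same $r$ works for all nearby pairs. By compactness there is $R$ such that every ball $\cF^{cu}_{g,R}(x)$ meets every stable leaf. Also by compactness, there is $V$ such that every ball $\cF^{cu}_{g,R+1}(x)$ has area at most $V$.

Suppose that $D$ misses a stable leaf, and let $x\in D$. The ball $\cF^{cu}_{g,R}(x)$ meets that stable leaf, so it is not contained in $D$. Being connected, it meets $\partial D$. Choose at most $1+|\partial D|$ points on $\partial D$ such that every point of $\partial D$ is within distance $1$, along $\partial D$, of one of them. The balls of radius $R+1$ around these points cover $D$, which gives the inequality.
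\end{proof}

\begin{proof}[Proof of Theorem \ref{m.general}]
Take $\kappa$ from Proposition \ref{p.area}. Choose a small $\vep$, and then a $C^1$ neighborhood $\cU$ of $f$, such that for every $g\in\cU$ the pair $(g,\vep)$ is admissible and the conclusions of Propositions \ref{p.length} and \ref{p.area} hold with this $\kappa$.

Let $g\in\cU$, and suppose that a stable leaf $\cL$ of $g$ misses a nonempty open set $U$. Pick $p\in U$. The plane $E^{cu}_g(p)$ contains $E^u_g(p)$, so it has a basis consisting of two vectors interior to $\cC_\vep(p)$. In a $C^1$ chart of $\cF^{cu}_g(p)$, take a small parallelogram at $p$ with sides in these two directions. This gives a $cu$-square
$$D=\varphi([0,1]^2)\subset U$$
such that both partial derivatives of $\varphi$ lie in $\cC_\vep$ everywhere.

The four sides of $D$ are $\vep$-curves, so the perimeter of $g^nD$ is $O(\kappa^n)$ by Proposition \ref{p.length}. The $cu$-square $g^nD$ misses the stable leaf $g^n\cL$. Lemma \ref{l.isoperimetric} therefore gives
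\begin{equation}\label{eq.small}
\area(g^nD)=O(\kappa^n).
\end{equation}

The arcs $\gamma_t=\varphi([0,1]\times\{t\})$ are also $\vep$-curves. Let $c_1>0$ be the minimum of $|\partial_1\varphi\wedge\partial_2\varphi|/|\partial_1\varphi|$. By Fubini's theorem,
$$\kappa^{-n}\area(g^nD)=\kappa^{-n}\int_DJ_{g^n}\,d\!\area\ \ge\ c_1\int_0^1\Bigl(\kappa^{-n}\int_{\gamma_t}J_{g^n}\Bigr)\,dt.$$
By Proposition \ref{p.area} and Fatou's lemma, the right-hand side tends to infinity. This contradicts \eqref{eq.small}. So every stable leaf of $g$ is dense.
\end{proof}

\begin{remark}
The $C^2$ hypothesis was used only to know that $w$ is H\"older continuous. If $J_f>\lambda_u$ everywhere, then Proposition \ref{p.area} is immediate from the continuity of $g\mapsto J_g$, and the theorem holds for $f\in\cD^1(A)$.
\end{remark}

\end{document}
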